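# Behavioural Metrics: Compositionality of the Kantorovich Lifting by an Exchange of Meets

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Kantorovich lifting turns a set functor with a set of evaluation maps into a functor on quantale-valued relations. D'Angelo, Gurke, Kirss, König, Najafi, Różowski and Wild proved that it commutes with functor composition when the outer functor is polynomial. We give a shorter proof in the same generality. For a polynomial functor, the distance that a single predicate detects between two elements is the meet of a constant and of the distances it detects between certain fixed pairs of points. The theorem follows by exchanging two meets. The argument extends to coproducts over any linear order, and over the Boolean quantale this normal form is also necessary for compositionality. As an application we rederive the lifting of distributive laws on which up-to techniques rest.

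## 1 Introduction

A behavioural metric records how far apart the behaviours of two states are. For a system modelled as a coalgebra $X\to FX$, it is obtained as a fixpoint once $F$ has been lifted to act on distances. Letting distances range over a quantale covers preorders and directed metrics at once.

The Kantorovich lifting [2] compares two elements of $FX$ by testing them against all non-expansive predicates on $X$. A composite $FG$ can be lifted in one step or in two. The two-step lifting has more tests available, since it uses every non-expansive predicate on $GX$, including those that do not come from $X$. The results can therefore differ. The main theorem of D'Angelo et al. [5, §5.3] is that they agree when $F$ is polynomial and carries a suitable set of evaluation maps. They use it to lift distributive laws and so to justify up-to techniques.

Their proof bounds each additional test by the original tests, and carries this inequality through an induction on $F$. We show that no such comparison is needed. We compute what one arbitrary predicate contributes to the distance (Lemma 2). The answer shows that a non-empty set of predicates contributes only through the distance it generates. The two liftings use sets of predicates on $GX$ that generate the same distance, so they coincide (Theorem 3).

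Lemma 2 and Theorem 3 make up the whole proof. We take definitions from [5] but use none of its results. Section 4 treats distributive laws, and Section 5 compares the arguments.

## 2 Preliminaries

A *quantale* is a complete lattice $(\mathcal V,\sqsubseteq)$ with a commutative monoid structure $(\otimes,k)$ that distributes over all joins. We do not assume $k=\top$. The *residuation* $d_{\mathcal V}$ is determined by $a\otimes b\sqsubseteq c\iff b\sqsubseteq d_{\mathcal V}(a,c)$. All we need to know about it is
$$d_{\mathcal V}(\bot,a)=d_{\mathcal V}(a,\top)=\top,\qquad d_{\mathcal V}(\top,\bot)=\bot.\tag{1}$$
Indeed, $\bot\otimes\top=\bot\sqsubseteq a$ and $a\otimes\top\sqsubseteq\top$, while $\top\otimes b\sqsubseteq\bot$ forces $b=k\otimes b\sqsubseteq\bot$. We also write $\bot$ and $\top$ for constant maps into $\mathcal V$.

In the Boolean quantale $\{\bot,\top\}$, residuation is implication. In $[0,1]$ with the reversed order and truncated addition, meets are suprema and $d_{\mathcal V}(a,b)=b\ominus a=\max(b-a,0)$.

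A *$\mathcal V$-graph* on a set $X$ is any map $d\colon X\times X\to\mathcal V$. Such maps are ordered pointwise. A map $h\colon(X,d)\to(Y,e)$ is *non-expansive* if $d\sqsubseteq e\circ(h\times h)$. This defines the category $\mathcal V\text{-}\mathsf{Graph}$.

**The Galois connection** [3, 5]. For a set of predicates $S\subseteq\mathcal V^X$ and a $\mathcal V$-graph $d$ on $X$, put
$$\alpha(S)(x,y)=\bigsqcap_{f\in S}d_{\mathcal V}(f(x),f(y)),\qquad \gamma(d)=\{f\in\mathcal V^X\mid d\sqsubseteq d_{\mathcal V}\circ(f\times f)\}.$$
The set $\gamma(d)$ is non-empty, as it contains $\top$. By the definition of a meet, for $S\subseteq \mathcal V^Y$,
$$h\colon(X,d)\to(Y,\alpha(S))\text{ is non-expansive}\iff f\circ h\in\gamma(d)\text{ for all }f\in S.\tag{2}$$
For $h=\mathrm{id}$ this reads $d\sqsubseteq\alpha(S)\iff S\subseteq\gamma(d)$. So $\alpha$ and $\gamma$ form a contravariant Galois connection, and therefore
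$$S\subseteq\gamma(\alpha(S)),\qquad\alpha(\gamma(\alpha(S)))=\alpha(S).\tag{3}$$

## 3 The Coalgebraic Kantorovich Lifting

### 3.1 Definition of the Lifting

Let $F$ be a set functor and $\Lambda^F$ a set of *evaluation maps* $F\mathcal V\to\mathcal V$. For $S\subseteq\mathcal V^X$ write
$$\Lambda^F(S)=\{\mathit{ev}\circ Ff\mid \mathit{ev}\in\Lambda^F,\ f\in S\}.$$
The *Kantorovich lifting* $\overline F=K_{\Lambda^F}$ sends a $\mathcal V$-graph $d$ on $X$ to the $\mathcal V$-graph
$$K_{\Lambda^F}(d)=\alpha(\Lambda^F(\gamma(d)))$$
on $FX$. It is a functor by (2) and (3), because $(\mathit{ev}\circ Ff)\circ Fh=\mathit{ev}\circ F(f\circ h)$ and non-expansive maps compose.

A composite $FG$ is given the evaluation maps
$$\Lambda^F*\Lambda^G=\{\mathit{ev}_F\circ F\mathit{ev}_G\mid \mathit{ev}_F\in\Lambda^F,\ \mathit{ev}_G\in\Lambda^G\}.$$
Functoriality of $F$ yields $(\Lambda^F*\Lambda^G)(S)=\Lambda^F(\Lambda^G(S))$. *Compositionality* is the equation $K_{\Lambda^F}\circ K_{\Lambda^G}=K_{\Lambda^F*\Lambda^G}$.

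### 3.2 A Normal Form for Polynomial Functors

Following [5, §5.3], *polynomial functors* and their evaluation maps are generated by four clauses.

- **Constant functors:** $F=C_B$, and $\Lambda^F$ is any set of maps $B\to\mathcal V$.
- **Identity functor:** $F=\mathrm{Id}$, and $\Lambda^F=\{\mathrm{id}_{\mathcal V}\}$.
- **Product functors:** $F=\prod_{i\in I}F_i$ for any set $I$, and $\Lambda^F$ consists of the maps $\mathit{ev}_i\circ\pi_i$ with $i\in I$ and $\mathit{ev}_i\in\Lambda^{F_i}$.
- **Coproduct functors:** $F=F_1+F_2$, and $\Lambda^F$ consists of the copairings $[\mathit{ev}_1,\top]$, $[\bot,\mathit{ev}_2]$ and $[\bot,\top]$ with $\mathit{ev}_i\in\Lambda^{F_i}$.

For any $F$ and $\Lambda^F$, the distance that a single predicate $f\colon X\to\mathcal V$ detects between $s,t\in FX$ is
$$\Delta^F_{s,t}(f)=\bigsqcap_{\mathit{ev}\in\Lambda^F}d_{\mathcal V}\big(\mathit{ev}(Ff(s)),\mathit{ev}(Ff(t))\big).$$
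Thus $\alpha(\Lambda^F(S))(s,t)=\bigsqcap_{f\in S}\Delta^F_{s,t}(f)$.

**Example 1.** Let $\mathcal V=[0,1]$ and $F=C_{[0,1]}\times\mathrm{Id}^A$, where the constant factor is evaluated by the identity. For $s=(r,(x_a)_a)$ and $t=(r',(y_a)_a)$,
$$\Delta^F_{s,t}(f)=\max\Big\{r'\ominus r,\ \sup_{a\in A}\big(f(y_a)\ominus f(x_a)\big)\Big\}.$$
One term ignores $f$, and each of the others compares the values of $f$ at two fixed points.

Every polynomial functor behaves in this way.

**Lemma 2 (Normal form).** *Let $F$ be polynomial and $s,t\in FX$. There are $v\in\mathcal V$ and $R\subseteq X\times X$ such that, for all $f\colon X\to\mathcal V$,*
$$\Delta^F_{s,t}(f)=v\sqcap\bigsqcap_{(x,y)\in R}d_{\mathcal V}(f(x),f(y)).\tag{4}$$

*Proof.* The functions of $f$ of the form (4) include the constants and are closed under arbitrary meets: take the meet of the values $v$ and the union of the sets $R$. We use induction on $F$.

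- For a constant functor, $\Delta^F_{s,t}$ is constant.
- For the identity, $\Delta^F_{s,t}(f)=d_{\mathcal V}(f(s),f(t))$.
- For a product, $\Delta^F_{s,t}=\bigsqcap_i\Delta^{F_i}_{\pi_i(s),\pi_i(t)}$.
- For a coproduct we use (1) and the fact that $Ff$ preserves summands.
  - If $s,t\in F_iX$, then $\Delta^F_{s,t}=\Delta^{F_i}_{s,t}$, since the additional terms are $d_{\mathcal V}(\bot,\bot)$ or $d_{\mathcal V}(\top,\top)$.
  - If $s\in F_1X$ and $t\in F_2X$, then $\Delta^F_{s,t}=\top$, since every term is $d_{\mathcal V}(\bot,-)$ or $d_{\mathcal V}(-,\top)$.
  - If $s\in F_2X$ and $t\in F_1X$, then $\Delta^F_{s,t}=\bot$, since $[\bot,\top]$ contributes $d_{\mathcal V}(\top,\bot)$. ∎

### 3.3 Compositionality of the Lifting

Part (a) below contains the key proposition of [5, §5.3], and part (b) is the compositionality result derived from it there.

**Theorem 3.** *Let $F$ be polynomial, with $\Lambda^F$ as above.*

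*(a) Every non-empty $S\subseteq\mathcal V^X$ satisfies $K_{\Lambda^F}(\alpha(S))=\alpha(\Lambda^F(S))$. In particular, $\Lambda^F(\gamma(\alpha(S)))\subseteq\gamma(\alpha(\Lambda^F(S)))$.*

*(b) For every set functor $G$ and every non-empty set $\Lambda^G$ of evaluation maps, $K_{\Lambda^F}\circ K_{\Lambda^G}=K_{\Lambda^F*\Lambda^G}$ on $\mathcal V\text{-}\mathsf{Graph}$.*

*Proof.* (a) Fix $s,t\in FX$ and take the meet of (4) over $f\in S$. As $S$ is non-empty, exchanging the two meets gives
$$\alpha(\Lambda^F(S))(s,t)=v\sqcap\bigsqcap_{(x,y)\in R}\alpha(S)(x,y).\tag{5}$$
By (3), replacing $S$ by $\gamma(\alpha(S))$ leaves the right side unchanged. It turns the left side into $K_{\Lambda^F}(\alpha(S))(s,t)$, which proves the equation. The inclusion follows by applying $\gamma$ to both sides and using (3).

(b) Given $d$, apply (a) to the non-empty set $S=\Lambda^G(\gamma(d))$. The two sides are $K_{\Lambda^F}(K_{\Lambda^G}(d))$ and $K_{\Lambda^F*\Lambda^G}(d)$. ∎

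With $S=\gamma(d)$, equation (5) is also a closed formula for the lifting. Unfolding the recursion for $v$ and $R$ gives the explicit description of $\overline F$ that is proved separately in [5, §5.3].

**Remark 4.** The hypothesis $\Lambda^G\ne\emptyset$ is tacit in [5], where the proposition about non-empty sets is applied to $\Lambda^G(\gamma(d))$. It cannot be dropped. For $F=C_{\mathcal V}$, $\Lambda^F=\{\mathrm{id}\}$ and $\Lambda^G=\emptyset$, the two-step lifting is $d_{\mathcal V}$ and the one-step lifting is constantly $\top$. These differ whenever $\bot\neq\top$.

**Remark 5.** An extension to infinite coproducts over well-ordered index sets is suggested in [5, §5.3]. Any linear order suffices. For $F=\coprod_{i\in I}F_i$, take one evaluation map for each $i\in I$ and $p\in\Lambda^{F_i}\cup\{\top\}$. It equals $\bot$ on the summands below $i$, equals $p$ on summand $i$, and equals $\top$ above $i$. Let $s\in F_jX$ and $t\in F_lX$.

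- If $j=l$, the maps not coming from $\Lambda^{F_j}$ are constantly $\bot$ or $\top$ on that summand, so $\Delta^F_{s,t}=\Delta^{F_j}_{s,t}$.
- If $j<l$, each map is $\bot$ on summand $j$ or $\top$ on summand $l$, so $\Delta^F_{s,t}=\top$.
- If $j>l$, the map with $i=j$ and $p=\top$ gives $\Delta^F_{s,t}=\bot$.

Hence Lemma 2 and Theorem 3 hold for these coproducts too.

In the Boolean case, the normal form accounts for every outer functor for which the theorem holds.

**Proposition 6.** *Let $\mathcal V=\{\bot,\top\}$, and let $F$ be any set functor with any set $\Lambda^F$ of evaluation maps. The conclusion of Theorem 3(b) holds if and only if every $\Delta^F_{s,t}$ has the form (4).*

*Proof.* The proof of Theorem 3 uses nothing about $F$ beyond (4). Conversely, fix $s,t\in FX$ and let $S=\{f\mid\Delta^F_{s,t}(f)=\top\}$. If $S$ is empty, take $v=\bot$. Otherwise, compositionality for $G=C_X$ and $\Lambda^G=S$ says that
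$$\alpha(\Lambda^F(\gamma(\alpha(S))))=\alpha(\Lambda^F(S)).$$
The right side is $\top$ at $(s,t)$, so $\gamma(\alpha(S))\subseteq S$, and equality holds by (3). This is (4) with $v=\top$ and $R=\{(x,y)\mid\alpha(S)(x,y)=\top\}$. ∎

## 4 Application: Up-To Techniques

### 4.1 From Lifted Laws to Up-To Techniques

We first recall from [4] why one wants to lift a natural transformation $\zeta\colon TF\Rightarrow FT$. A *bialgebra* for $\zeta$ consists of maps $a\colon TY\to Y$ and $c\colon Y\to FY$ with $c\circ a=Fa\circ\zeta_Y\circ Tc$. Determinized coalgebras are the standard examples. For a $\mathcal V$-graph $d$ on $Y$, put $\mathrm{beh}(d)=\overline F(d)\circ(c\times c)$. Let $u(d)$ be the least $\mathcal V$-graph making $a\colon\overline T(d)\to u(d)$ non-expansive.

Suppose that $\zeta$ lifts to $\overline T\,\overline F\Rightarrow\overline F\,\overline T$. Then $c\circ a$ is the non-expansive composite
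$$\overline T(\mathrm{beh}(d))\xrightarrow{Tc}\overline T\,\overline F(d)\xrightarrow{\zeta_Y}\overline F\,\overline T(d)\xrightarrow{Fa}\overline F(u(d)),$$
which means that $u(\mathrm{beh}(d))\sqsubseteq\mathrm{beh}(u(d))$. For monotone maps on a complete lattice, this inequality ensures that every $d$ with $d\sqsubseteq\mathrm{beh}(u(d))$ lies below the greatest fixpoint of $\mathrm{beh}$ [11]. That fixpoint is the behavioural distance.

### 4.2 Lifting Distributive Laws

Let $F$ be polynomial and let $T$ be a set functor with $\Lambda^T=\{\mathit{ev}_T\}$. For a predicate $f$ write $f^\dagger=\mathit{ev}_T\circ Tf$, so that $(f\circ h)^\dagger=f^\dagger\circ Th$. The natural transformation $\zeta\colon TF\Rightarrow FT$ of [5, §6.2] is built as follows.

- **Constant functors:** $\zeta$ is a map $\beta\colon TB\to B$ with $\mathit{ev}\circ\beta=\mathit{ev}^\dagger$ for all $\mathit{ev}\in\Lambda^{C_B}$.
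- **Identity functor:** $\zeta=\mathrm{id}$.
- **Product functors:** $\zeta=\langle\zeta^i\circ T\pi_i\rangle_{i\in I}$.
- **Coproduct functors:** $\zeta=(\zeta^1+\zeta^2)\circ g$, where $g\colon T(X_1+X_2)\to TX_1+TX_2$ is natural and *well-behaved*. The latter means that all $f_i\colon X_i\to\mathcal V$ satisfy
$$[f_1^\dagger,\top]\circ g=[f_1,\top]^\dagger,\qquad[\bot,f_2^\dagger]\circ g=[\bot,f_2]^\dagger,\qquad[\bot,\top]\circ g=[\bot,\top]^\dagger.\tag{6}$$

In [5], $T$ is moreover a monad, and $\mathit{ev}_T$, $\beta$ and $g$ respect its unit and multiplication. The lifting does not depend on these further assumptions.

**Theorem 7.** *For every $\mathcal V$-graph $d$ on $X$, the map $\zeta_X\colon\overline T\,\overline F(d)\to\overline F\,\overline T(d)$ is non-expansive.*

*Proof.* Put $\theta^F=F\mathit{ev}_T\circ\zeta_{\mathcal V}$. We show by induction that $\mathit{ev}\circ\theta^F=\mathit{ev}^\dagger$ for all $\mathit{ev}\in\Lambda^F$.

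- For constant functors this is the assumption on $\beta$.
- For the identity both sides are $\mathit{ev}_T$.
- For products, $\mathit{ev}_i\circ\pi_i\circ\theta^F=\mathit{ev}_i\circ\theta^{F_i}\circ T\pi_i=\mathit{ev}_i^\dagger\circ T\pi_i=(\mathit{ev}_i\circ\pi_i)^\dagger$.
- For coproducts, $\theta^F=(\theta^{F_1}+\theta^{F_2})\circ g$. By the induction hypothesis, the three required equations are (6) with $f_i=\mathit{ev}_i$.

By Theorem 3(b),
$$\overline F\,\overline T(d)=\alpha\big(\{\mathit{ev}\circ F(f^\dagger)\mid \mathit{ev}\in\Lambda^F,\ f\in\gamma(d)\}\big).$$
For each of these predicates, naturality of $\zeta$ gives
$$\mathit{ev}\circ F(f^\dagger)\circ\zeta_X=\mathit{ev}\circ\theta^F\circ TFf=(\mathit{ev}\circ Ff)^\dagger.$$
By (3) we have $\mathit{ev}\circ Ff\in\gamma(\overline F(d))$, and hence $(\mathit{ev}\circ Ff)^\dagger\in\gamma(\overline T\,\overline F(d))$. Now apply (2). ∎

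## 5 Conclusion

**Related work.** Theorems 3 and 7, and the evaluation maps they concern, are due to D'Angelo et al. [5]. Theirs is the only earlier proof of Theorem 3 in this generality that we know of. Its inductive statement is an inequality involving a set $S$, a predicate that is non-expansive for $\alpha(S)$, and an evaluation map. The product and coproduct steps are chains of estimates, the latter with five subcases. The two inequalities that make up compositionality are then derived separately.

An induction over the grammar remains in our proof, since $\Lambda^F$ is defined by that grammar. But it establishes an identity about one unconstrained function. It involves no estimates, sets of predicates, non-expansiveness or closure operator. Its cases, including the three coproduct subcases, follow the computation by which [5] describes $\overline F$ explicitly. Our contribution is to perform that computation before taking the meet over predicates and to record its outcome as (4). This makes their compositionality induction unnecessary. The proof of Theorem 7 is a condensed version of their strategy.

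Several ingredients come from elsewhere. The pairs in $R$ are entries of $s$ and $t$ at matching positions, as in the shapes-and-positions view of polynomial functors [1] and in structural relation lifting [7]. The equation in Theorem 3(a) is a form of the *depth-1 self-separation* of Beohar et al. [3], who also relate it to an inclusion of the kind stated there. Kori et al. [10] lift distributive laws from a commutation of modalities together with an approximation property akin to that of [9], and Theorem 7 follows this pattern.

Humeau et al. [8] construct modalities for products and coproducts in the symmetric setting, with the different aim of matching coupling-based liftings. Guthmann et al. [6] study composites of Kantorovich connectors, which relate different functors.

**Future work.** Proposition 6 characterizes the outer functors that are compositional with every inner functor, but only over the Boolean quantale. It would be useful to have an equally concrete normal form over $[0,1]$, where discounting must also be taken into account.
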